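# On the exact price of strong adaptivity in online learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A learner who combines $N$ experts is strongly adaptive if its regret is small on every time interval. The standard guarantee on an interval of length $n$ inside $[1,T]$ has order $\sqrt{n\log(NT)}$. We determine the optimal guarantee, including its constant. Among strategies with overall regret $O(\sqrt{T\log N})$, it equals
$$
(1+o(1))\,\frac{\sqrt n}{2}\Big(\sqrt{\log(T/n)}+\sqrt{\log(T/n)+2\log N}\Big)
$$
whenever $1\ll\log(NT/n)\ll n$. A single strategy, which does not know $T$, attains this value for all $n$. We also compute the trade-off between overall regret and interval regret up to an additive term $O(\sqrt n+\log(NT/n))$. In online convex optimization with diameter $D$ and Lipschitz constant $G$, the optimal guarantee is $DG\sqrt{n\log(T/n)}$ to first order, and the upper bound adapts to the observed gradients.

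## 1. Introduction and main results

We study prediction with the advice of $N\ge2$ experts. In round $t$, the learner chooses a probability vector $p_t$ on $\{1,\dots,N\}$, and then a loss vector $\ell_t\in[0,1]^N$ is disclosed. The regret on an interval $I=[s,t]$ of rounds is
$$
R(I)=\sum_{\tau\in I}\langle p_\tau,\ell_\tau\rangle-\min_{i}\sum_{\tau\in I}\ell_\tau(i).
$$
A strategy computes $p_t$ from the past losses. Randomization does not reduce the expected regret, because $p_t$ may be replaced by its mean.

For one interval fixed in advance, the problem is well understood. Exponential weighting gives $R([1,T])\le\sqrt{(T/2)\log N}$, and the constant is asymptotically optimal [Cesa-Bianchi et al. (1997)]. This bound says nothing about an interval of length $n\ll\sqrt T$, on which a different expert may be the best.

Guarantees on all intervals grew out of the work of Herbster and Warmuth (1998) and Hazan and Seshadhri (2009). Daniely, Gonen and Shalev-Shwartz (2015) called a strategy *strongly adaptive* if its regret on each interval is optimal for the length of that interval, up to logarithmic factors. The results of Blum and Mansour (2007) give
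$$
R(I)\le C\sqrt{n\log(NT)},\qquad n=|I|. \tag{1.1}
$$
Jun et al. (2017) obtained this bound efficiently, together with its analogue $CDG\sqrt{n\log T}$ for convex losses. For data-dependent versions, see Cutkosky (2020) and Xie et al. (2026). Here and below, $C$ stands for an absolute constant that may change from line to line.

Some extra factor is unavoidable. Panigrahy and Popat (2013) proved that a regret $O(\sqrt n)$ on all intervals is impossible, already for two experts. For the mix loss, the optimal interval regrets were described exactly by Adamskiy et al. (2016). For bounded losses, the published results known to us leave open the size of the optimal regret beyond unspecified constants. We determine it here.

The problem has to be posed as a trade-off, since reacting quickly costs something in the long run. Let $\mathcal R_T(n,B)$ be the smallest worst-case regret on intervals of length $n$ in $[1,T]$, among strategies that guarantee $R([1,T])\le B$. It is infinite if there is no such strategy.

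A heuristic argument suggests its value. Suppose that the regret is at most $\varphi$ on every window of length $n$, and let the losses in a window be random with mean $1/2$. Denote by $\Delta$ the lead of the best expert over expert 1 in this window. On average, the learner gains nothing over expert 1. Yet it must gain at least $\Delta-\varphi$. So on some outcome it loses at least $\mathbf E[\Delta-\varphi]_+$, where $[x]_+=\max(x,0)$. The adversary can repeat this outcome selection in $T/n$ windows, and hence
$$
\frac Tn\,\mathbf E[\Delta-\varphi]_+\lesssim B. \tag{1.2}
$$
Thus $\varphi$ should be the level that $\Delta$ exceeds with probability about $e^{-b}=B\sqrt n/T$.

At this probability level, expert 1 can fall behind its mean by $\sqrt{nb/2}$, and the best expert can be ahead of its mean by $\sqrt{n(b+\log N)/2}$. For suitably correlated experts, both deviations occur together with probability about $e^{-b}$. This leads to the function
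$$
Q_N(n,b)=\sqrt{\frac n2}\,\Big(\sqrt b+\sqrt{b+\log N}\Big). \tag{1.3}
$$

Inequality (1.2) involves one window at a time. Our first theorem shows that the resulting threshold can be met on all windows of all lengths at once.

**Theorem 1.** *There is a strategy, not depending on a horizon, such that for every loss sequence and every interval $I=[s,t]$ of length $n$,*
$$
R(I)\le\frac{\sqrt n}{2}\left(\sqrt{\log\frac tn}+\sqrt{\log\frac tn+2\log N}\right)+C\Big(\sqrt n+\log\frac{Nt}{n}\Big). \tag{1.4}
$$

The leading term in (1.4) is $Q_N(n,\frac12\log(t/n))$. The next theorem gives the whole trade-off. We write $\log_+x=[\log x]_+$.

**Theorem 2.** *Let $N\ge2$, $1\le n\le T$, $B>0$ and $b=\log_+\big(T/(B\sqrt n)\big)$. Then*
$$
\mathcal R_T(n,B)\ge Q_N(n,b)-C(\sqrt n+b+\log N). \tag{1.5}
$$
*Moreover, there is an absolute constant $C_0$ such that for $B\ge C_0\sqrt{T\log N}$,*
$$
\mathcal R_T(n,B)\le Q_N(n,b)+C(\sqrt n+b+\log N). \tag{1.6}
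$$

We now turn to online convex optimization. Let $\mathcal K\subset\mathbb R^d$ be a compact convex set with Euclidean diameter $D>0$. In round $t$, the learner plays $z_t\in\mathcal K$ and suffers a convex loss $f_t(z_t)$. It then observes a subgradient $\nabla_t$ of $f_t$ at $z_t$ and a number $G_t$ with $\|\nabla_t\|\le G_t\le G$, where $G$ is known. One may take $G_t=\|\nabla_t\|$ or $G_t=G$. Put
$$
R(I)=\sum_{\tau\in I}f_\tau(z_\tau)-\inf_{u\in\mathcal K}\sum_{\tau\in I}f_\tau(u),\qquad
W(I)=\max\Big\{G^2,\sum_{\tau\in I}G_\tau^2\Big\}.
$$

**Theorem 3.** (i) *There is a strategy, not depending on a horizon, such that for every $I=[s,t]$,*
$$
R(I)\le D\sqrt{W(I)\,\rho}+CD\big(\sqrt{W(I)}+G\rho\big),\qquad \rho=\log\frac{W([1,t])}{W(I)}. \tag{1.7}
$$

(ii) *Let $G_t=G$ for all $t$. Suppose that a strategy guarantees $R([1,T])\le\kappa DG\sqrt T$ against all affine $G$-Lipschitz losses. Then for every $n\le T$, there are such losses and an interval $I\subset[1,T]$ of length $n$ with*
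$$
R(I)\ge DG\sqrt{n\rho}-CDG(\sqrt n+\rho),\qquad \rho=\log_+\frac{T}{\kappa^2n}. \tag{1.8}
$$

Some comments on these results are in order.

1. The strategy of Theorem 1 is asymptotically optimal for all lengths simultaneously. Its overall regret is at most $C\sqrt{T\log N}$. By (1.5), any strategy with overall regret at most $\kappa\sqrt T$, $\kappa\ge1$, has worst-case regret at least
$$
Q_N\Big(n,\frac12\log\frac Tn\Big)-\sqrt{2n\log\kappa}-C\Big(\sqrt n+\log\frac{NT}n\Big)
$$
on intervals of length $n$. With $h=\log(NT/n)$, the leading term is at least $\sqrt{nh}/2$. So for $\kappa=C\sqrt{\log N}$, the ratio of the upper and lower bounds tends to one whenever $h\to\infty$ and $h/n\to0$. Likewise, (1.7) and (1.8) show that the coefficient of $DG\sqrt{n\log(T/n)}$ is exactly one, for every decision set in every dimension.

2. The two sources of difficulty interact in an unexpected way. Let $\rho=\log(T/n)$. Paying separately for the choice of the expert and for the location of the interval suggests $\sqrt{(n/2)\log N}+\sqrt{n\rho}$. Merging the two logarithms suggests $\sqrt{n(\rho+2\log N)}$. Both guesses are too large, by about a quarter when $\rho=\log N$. The optimal value is the positive root of
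$$
Q^2=Q\sqrt{n\rho}+\frac n2\log N .
$$

3. When $T$ is known, the strategy of Theorem 1 can be run with $O(\log T)$ of the layers described in Section 2. Each layer stores $O(N\sqrt{\log(NT)})$ numbers and solves one convex problem in two variables per round. We do not determine the exact size of the remainders in (1.4)–(1.8).

4. Several ingredients come from earlier work. The repetition of windows in (1.2) is the argument of Panigrahy and Popat (2013). Competing with some experts at a very small loss to a default was studied by Even-Dar et al. (2008), and exactly, for two experts and one interval, by Koolen (2013). Stacking such rules across time scales is due to Kapralov and Panigrahy (2011); see also Daniely and Mansour (2019). Calibrating thresholds by balancing expected overshoots across scales is a technique of statistical model selection [Golubev (2010)], and thresholds of order $\sqrt{n\log(T/n)}$ are familiar in multiscale testing [Dümbgen and Spokoiny (2001)]. We also use the cumulative sums of Page (1954), the linearization of Cesa-Bianchi, Mansour and Stoltz (2007), and a mixture of learning rates as in Koolen and van Erven (2015). The exact value (1.3) comes from two new constructions: the coupled pair of potentials in Section 2.1 and the correlated experts in Lemma 6.

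## 2. Proofs

We shall often use the following fact. Since $x\mapsto\sqrt{x^2+\log M}$ is increasing and 1-Lipschitz on $[0,\infty)$, for all $M\ge1$ and $c\ge0$,
$$
\sqrt b\le\sqrt{b'}+c\quad\Longrightarrow\quad Q_M(n,b)\le Q_M(n,b')+c\sqrt{2n}. \tag{2.1}
$$

### 2.1. A single layer

A layer moves weight from a default action, labelled $0$, to $M\ge1$ advisers. In round $t$, it announces weights $w_t(1),\dots,w_t(M)\ge0$ whose sum is at most one. It then observes $r_t\in[0,1]$ and gains $x_t(0),\dots,x_t(M)$ with $|x_t(i)|\le r_t/2$. Its gain over the default is
$$
e_t=\sum_{i=1}^Mw_t(i)\,[x_t(i)-x_t(0)].
$$
The parameters of the layer are an integer $m\ge1$ and numbers $1\ge\beta_1\ge\beta_2\ge\dots>0$. The number $\beta_{t+1}$ may depend on the first $t$ rounds.

For $k=1,\dots,m$, put
$$
\eta_k=\frac km,\qquad d_k=\frac{\eta_k}8+\frac{\eta_k^2}{12},\qquad
h_k(u)=\frac{e^{\eta_k[u]_+}-1-\eta_k[u]_+}{\eta_k}.
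$$
The function $h_k$ is convex and continuously differentiable, and
$$
h_k'(u)=e^{\eta_k[u]_+}-1,\qquad 0\le h_k\le m\,h_k'. \tag{2.2}
$$

**Lemma 1.** *If $u\ge0$, $r\in[0,1]$ and $|x|\le r/2$, then*
$$
h_k(u+x-r^2d_k)\le h_k(u)+x\,h_k'(u)+r^2d_k .
$$

*Proof.* We drop the index $k$. For $|y|\le1/2$, the Taylor series gives $y-\log(1+y)\le y^2/2+2|y|^3/3$. At $y=\eta x$, the right-hand side is at most $\eta r^2d$. Therefore
$$
e^{\eta(x-r^2d)}\le1+\eta x .
$$
Also $h(v)\le(e^{\eta v}-1-\eta v)/\eta$ for all real $v$. Hence
$$
h(u+x-r^2d)\le\frac{e^{\eta u}(1+\eta x)-1-\eta(u+x-r^2d)}{\eta}=h(u)+xh'(u)+r^2d. \qquad\square
$$

The state of the layer is an array $U_t(i,k)\ge0$, where $0\le i\le M$ and $1\le k\le m$. We start from $U_1=0$. The advisers and the default have separate potentials,
$$
F_1(U)=\frac1M\sum_{i=1}^M\sum_{k=1}^m\frac{h_k(U(i,k))}{k^3},\qquad
F_0(U)=\sum_{k=1}^m\frac{h_k(U(0,k))}{k^3}.
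$$
In round $t$, define
$$
w_t(i)=\frac{\beta_t}M\sum_{k=1}^m\frac{h_k'(U_t(i,k))}{k^3},\qquad
v_t=\beta_t\sum_{k=1}^m\frac{h_k'(U_t(0,k))}{k^3}. \tag{2.3}
$$
After the round, form
$$
\tilde U(i,k)=U_t(i,k)+x_t(i)-r_t^2d_k\quad(i\ge1),\qquad
\tilde U(0,k)=U_t(0,k)-x_t(0)-r_t^2d_k .
$$
Let $(\lambda_t,\mu_t)$ be a minimizer, chosen by a fixed rule, of
$$
\lambda+\mu+\beta_{t+1}\big[F_1(\tilde U-\lambda)+F_0(\tilde U-\mu)\big]\quad\text{over the half-plane }\lambda+\mu\ge0. \tag{2.4}
$$
Here a scalar is subtracted from every entry of the array. Finally, set
$$
U_{t+1}(i,k)=[\tilde U(i,k)-\lambda_t]_+\quad(i\ge1),\qquad U_{t+1}(0,k)=[\tilde U(0,k)-\mu_t]_+ .
$$

A minimizer in (2.4) exists. Indeed, the objective is continuous, and on the half-plane it tends to infinity when $\lambda+\mu\to\infty$ or $\min(\lambda,\mu)\to-\infty$. Its gradient at the minimizer is $\big(1-\sum_iw_{t+1}(i),\,1-v_{t+1}\big)$, and this must be a nonnegative multiple of $(1,1)$. Consequently,
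$$
\sum_{i=1}^Mw_t(i)=v_t\le1 \tag{2.5}
$$
for all $t\ge2$. At $t=1$, all weights vanish, so (2.5) holds there too. In particular, the weights are admissible.

The next lemma says that the layer loses little to the default on any interval, and competes with each adviser on intervals of length up to $4m^2$.

**Lemma 2.** *Let $I=[s,t]$ and $P(I)=m^{-1}\sum_{\tau\in I}\beta_\tau r_\tau^2$. Then*
$$
\sum_{\tau\in I}e_\tau\ge-2m-P(I). \tag{2.6}
$$
*If $n>0$ and $\sum_{\tau\in I}r_\tau^2\le n\le4m^2$, then for $1\le i\le M$ and $b=\log(1/\beta_{t+1})$,*
$$
\sum_{\tau\in I}[x_\tau(i)-x_\tau(0)-e_\tau]\le Q_M(n,b)+6b+3\log M+10m+P(I). \tag{2.7}
$$

*Proof.* Put $\Phi_\tau=\beta_\tau[F_1(U_\tau)+F_0(U_\tau)]$. By (2.2), (2.3) and (2.5), we have $0\le\Phi_\tau\le2m$.

Compare the minimum in (2.4) with the value at $(0,0)$. Using $\beta_{\tau+1}\le\beta_\tau$ and then Lemma 1, we get
$$
\begin{aligned}
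\lambda_\tau+\mu_\tau+\Phi_{\tau+1}&\le\beta_\tau[F_1(\tilde U)+F_0(\tilde U)]\\
&\le\Phi_\tau+\sum_{i=1}^Mw_\tau(i)x_\tau(i)-v_\tau x_\tau(0)+2\beta_\tau r_\tau^2\sum_{k=1}^m\frac{d_k}{k^3}.
\end{aligned}
$$
By (2.5), the two middle terms add up to $e_\tau$. Since $d_k\le k/(4m)$, the last term is at most $\beta_\tau r_\tau^2/m$. Summing over $I$ gives
$$
\sum_{\tau\in I}e_\tau\ge\sum_{\tau\in I}(\lambda_\tau+\mu_\tau)-2m-P(I). \tag{2.8}
$$
As $\lambda_\tau+\mu_\tau\ge0$, this proves (2.6).

To prove (2.7), fix $i\ge1$ and $k$. The update rule and $U_s\ge0$ imply
$$
U_{t+1}(i,k)\ge\sum_{\tau\in I}[x_\tau(i)-\lambda_\tau]-nd_k .
$$
On the other hand, $w_{t+1}(i)\le1$ gives $\exp[\eta_kU_{t+1}(i,k)]\le1+Mk^3e^b$. Since $\log(2k^3)\le2k$, it follows that
$$
U_{t+1}(i,k)\le\frac{b+\log M}{\eta_k}+2m .
$$
The same argument applies to $U_{t+1}(0,k)$, using $v_{t+1}\le1$. Writing $\Gamma(a)=\min_k\{a/\eta_k+nd_k\}$, we obtain
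$$
\sum_{\tau\in I}[x_\tau(i)-\lambda_\tau]\le\Gamma(b+\log M)+2m,\qquad
\sum_{\tau\in I}[-x_\tau(0)-\mu_\tau]\le\Gamma(b)+2m. \tag{2.9}
$$
The two minima are taken separately, so the adviser and the default may use different learning rates.

We claim that for all $a\ge0$,
$$
\Gamma(a)\le\sqrt{an/2}+3a+2m. \tag{2.10}
$$
If $8a>n$, take $k=m$ and get $\Gamma(a)\le a+5n/24\le3a$. Otherwise, $\eta^*=\sqrt{8a/n}\le1$, and we take $k=\max\{1,\lceil m\eta^*\rceil\}$. Then $\eta^*\le\eta_k\le\eta^*+1/m$. Since $n\le4m^2$,
$$
\frac a{\eta_k}\le\sqrt{\frac{an}8},\qquad
\frac{n\eta_k}8\le\sqrt{\frac{an}8}+\frac m2,\qquad
\frac{n\eta_k^2}{12}\le\frac{4a}3+\frac23 .
$$
This proves (2.10). Adding the two inequalities in (2.9) and using (2.8) and (2.10), we obtain (2.7). $\square$

### 2.2. Stacking the layers

Consider the following game on a compact convex set $\mathcal K$. In round $t$, advice $y_t^j(1),\dots,y_t^j(M)\in\mathcal K$ is available for each scale $j=0,1,\dots$. The learner picks $z_t\in\mathcal K$. Then a number $r_t\in[0,1]$ and an affine gain function $g_t$ with $|g_t|\le r_t/2$ on $\mathcal K$ are revealed. We measure the length of an interval by
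$$
n(I)=\max\Big\{1,\sum_{\tau\in I}r_\tau^2\Big\}.
$$

**Lemma 3.** *For every $H\in[1,\infty]$, there is a strategy with the following property. Let $I=[s,t]$ and $n=n(I)$, and define $j$ by $4^j\le n<4^{j+1}$. Then for $1\le i\le M$,*
$$
\sum_{\tau\in I}\big[g_\tau(y_\tau^j(i))-g_\tau(z_\tau)\big]\le Q_M\Big(n,\frac\rho2\Big)+C(\sqrt n+\rho+\log M)+\frac{4n}{\sqrt H}, \tag{2.11}
$$
*where $\rho=\log_+\big(\min\{n([1,t]),H\}/n\big)$.*

*Proof.* Let $\psi(y)=1$ for $0<y\le1$, and $\psi(y)=y^{-1/2}(1+\log y)^{-2}$ for $y>1$. Put $c_t=1+\sum_{\tau<t}r_\tau^2$. For each $l\ge0$, run a layer with
$$
m=2^l,\qquad \beta_t^l=\psi\big(4^{-l}\min\{c_t,H\}\big).
$$
The sequence $\beta_t^l$ is nonincreasing in $t$. We mark the quantities of this layer with the index $l$.

Fix a point $z_*\in\mathcal K$ and define
$$
z_t^l=\sum_{q\ge l}\Big(\prod_{l\le q'<q}(1-v_t^{q'})\Big)\sum_{i=1}^Mw_t^q(i)\,y_t^q(i)+\Big(\prod_{q\ge l}(1-v_t^q)\Big)z_* .
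$$
By (2.5), this is a countable convex combination, so $z_t^l\in\mathcal K$. Moreover,
$$
z_t^l=(1-v_t^l)\,z_t^{l+1}+\sum_{i=1}^Mw_t^l(i)\,y_t^l(i).
$$
The learner plays $z_t=z_t^0$. After the round, layer $l$ receives the gains $x_t(0)=g_t(z_t^{l+1})$ and $x_t(i)=g_t(y_t^l(i))$. All weights in round $t$ depend only on earlier rounds, so the strategy is well defined. Since $g_t$ is affine,
$$
e_t^l=g_t(z_t^l)-g_t(z_t^{l+1}).
$$

The left-hand side of (2.11) therefore equals
$$
\sum_{\tau\in I}\big[g_\tau(y_\tau^j(i))-g_\tau(z_\tau^{j+1})-e_\tau^j\big]-\sum_{l<j}\sum_{\tau\in I}e_\tau^l .
$$
Apply (2.7) to layer $j$ and (2.6) to the layers $l<j$. As $2^j\le\sqrt n$, this expression is at most
$$
Q_M(n,b)+6b+3\log M+12\sqrt n+\sum_{l\le j}P^l(I),\qquad b=\log\frac1{\beta^j_{t+1}}. \tag{2.12}
$$

We first bound the last sum. For $c\ge1$,
$$
\sum_{l\ge0}2^{-l}\psi(4^{-l}c)\le\frac4{\sqrt c}.
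$$
Indeed, the terms with $4^l\ge c$ contribute at most $2/\sqrt c$. The other terms contribute at most $c^{-1/2}\sum_{q\ge0}(1+q\log4)^{-2}\le2/\sqrt c$. Since $r_\tau\le1$, we have $c_\tau\ge r_s^2+\dots+r_\tau^2$ for $\tau\in I$. Comparison with the integral of $x^{-1/2}$ now gives
$$
\sum_{l\le j}P^l(I)\le4\sum_{\tau\in I}r_\tau^2\Big(\frac1{\sqrt{c_\tau}}+\frac1{\sqrt H}\Big)\le8\sqrt n+\frac{4n}{\sqrt H}. \tag{2.13}
$$

It remains to bound $b$. Because $c_{t+1}\le2n([1,t])$ and $4^j>n/4$,
$$
\log_+\big(4^{-j}\min\{c_{t+1},H\}\big)\le\rho':=\rho+\log8 .
$$
Using $\log(1+x)\le\sqrt x$, we find
$$
b\le\frac{\rho'}2+2\log(1+\rho')\le\big(\sqrt{\rho'/2}+\sqrt2\big)^2 .
$$
Thus $\sqrt b\le\sqrt{\rho/2}+5/2$, and in particular $b\le\rho+13$. We substitute these bounds and (2.13) into (2.12). By (2.1) and $n\ge1$, the result is (2.11). $\square$

### 2.3. Proof of Theorem 1

Let $\mathcal K$ be the probability simplex. Take $M=N$, and let $y_t^j(i)$ be the $i$th vertex for all $t$ and $j$. Put $r_t=1$ and $g_t(p)=1/2-\langle p,\ell_t\rangle$. Then $n(I)=|I|$, and the maximum over $i$ of the left-hand side of (2.11) is $R(I)$. Lemma 3 with $H=\infty$ gives (1.4). $\square$

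For known $T$, the layers with $4^l>T$ may be removed, with $z_*$ as the default of the top layer. Also, since $m^2\le n$, the index $k$ chosen in the proof of (2.10) is at most $1+\sqrt{8a}\le C\sqrt{\log(NT)}$. Larger indices may be removed as well. This justifies comment 3.

### 2.4. Overshoots on a single window

Fix a strategy that guarantees $R([1,T])\le B$. Let $\varphi$ be its largest regret over all loss sequences in $\{0,1\}^N$ and all intervals of length $n$ in $[1,T]$. We begin with the rigorous form of (1.2).

**Lemma 4.** *Let $\ell_1,\dots,\ell_n$ be i.i.d. random vectors in $\{0,1\}^N$ whose coordinates all have mean $1/2$. Put $\Delta=\max_i\sum_{t=1}^n[\ell_t(1)-\ell_t(i)]$. Then*
$$
\mathbf E\Delta\le\varphi\qquad\text{and}\qquad\lfloor T/n\rfloor\,\mathbf E[\Delta-\varphi]_+\le B .
$$

*Proof.* Consider a window of $n$ rounds after an arbitrary history of binary losses. As a function of the losses in this window, let
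$$
Z=\sum_t[\ell_t(1)-\langle p_t,\ell_t\rangle].
$$
The regret on the window is $\Delta-Z$, so $Z\ge\Delta-\varphi$. For the random losses of the lemma, $\mathbf EZ=0$, because $p_t$ depends only on the past. This gives the first inequality.

Let $-\varepsilon$ be the minimum of $Z$ over all binary outcomes of the window. Then $\varepsilon\ge0$ and $Z+\varepsilon\ge[\Delta-\varphi]_+$. Taking expectations gives $\varepsilon\ge\mathbf E[\Delta-\varphi]_+$.

Now choose a minimizing outcome in each of $\lfloor T/n\rfloor$ successive windows, and use zero losses in the remaining rounds. The learner loses at least $\lfloor T/n\rfloor\,\mathbf E[\Delta-\varphi]_+$ more than expert 1. This quantity cannot exceed $B$. $\square$

To use Lemma 4, we need a lower bound for tail probabilities with the exact Gaussian constant. It follows from Cramér's change of measure.

**Lemma 5.** *Let $S$ be a finite sum of independent centered random variables bounded by one in absolute value, and let $\sigma^2=\mathbf ES^2$. Then for every $a\ge0$,*
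$$
\mathbf P\big(S\ge\sigma\sqrt{2a}-12\sigma-6a\big)\ge\tfrac34e^{-a}.
$$

*Proof.* Put $y=\sqrt{2a}-6$. If $y\le0$ or $y>e\sigma$, the threshold is at most $-6\sigma$, and Chebyshev's inequality suffices. Otherwise, choose $\theta\in(0,1]$ with $\sigma\theta e^\theta=y$.

Let $\Lambda(u)=\log\mathbf Ee^{uS}$ and $d\mathbf P_u=e^{uS-\Lambda(u)}d\mathbf P$. Under $\mathbf P_u$, the summands are independent, and each lies within distance 2 of its mean. Hence $|\Lambda'''|\le2\Lambda''$, and
$$
\sigma^2e^{-2u}\le\Lambda''(u)\le\sigma^2e^{2u},\qquad u\ge0 .
$$
The event $E=\{|S-\Lambda'(\theta)|\le6\sigma\}$ thus satisfies $\mathbf P_\theta(E)\ge1-e^2/36\ge3/4$. Furthermore,
$$
\theta\Lambda'(\theta)-\Lambda(\theta)=\int_0^\theta u\Lambda''(u)\,du\le\frac{y^2}2 .
$$
Since $\theta\sigma\le y$, it follows that
$$
\mathbf P(E)\ge\tfrac34\exp\big(-y^2/2-6\theta\sigma\big)\ge\tfrac34\exp\big(-(y+6)^2/2\big)=\tfrac34e^{-a}.
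$$
Finally,
$$
\Lambda'(\theta)\ge\sigma^2\theta e^{-2\theta}=\sigma ye^{-3\theta}\ge\sigma y-3y^2\ge\sigma\sqrt{2a}-6\sigma-6a .
$$
So $S$ is at least the stated threshold on $E$. $\square$

**Lemma 6.** *For every $b\ge0$, the distribution in Lemma 4 can be chosen so that*
$$
\mathbf P\big(\Delta\ge Q_N(n,b)-18\sqrt n-6b-6\log N\big)\ge\tfrac15e^{-b}.
$$

*Proof.* Write $a=\log N$ and put
$$
\pi=\frac12\Big(1+\sqrt{\frac b{a+b}}\Big).
$$
Let $\zeta_t$ be uniform random signs, and let $\omega_t(i)$, $i\ge2$, be Bernoulli variables with mean $\pi$. All these variables are independent. Set $\ell_t(1)=(1+\zeta_t)/2$. For $i\ge2$, set $\ell_t(i)=1-\ell_t(1)$ if $\omega_t(i)=1$, and $\ell_t(i)=\ell_t(1)$ otherwise. Every coordinate has mean $1/2$, and for $i\ge2$,
$$
\sum_{t=1}^n[\ell_t(1)-\ell_t(i)]=\pi\sum_{t=1}^n\zeta_t+X(i),\qquad X(i)=\sum_{t=1}^n\zeta_t[\omega_t(i)-\pi].
$$

By Lemma 5, with probability at least $\frac34e^{-b}$,
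$$
\sum_{t=1}^n\zeta_t\ge\sqrt{2nb}-12\sqrt n-6b. \tag{2.14}
$$
Conditionally on the signs, $X(2),\dots,X(N)$ are independent and centered, with variance
$$
\sigma^2=n\pi(1-\pi)=\frac{na}{4(a+b)}\le\frac n4 .
$$
By Lemma 5 again, each of them is at least $\sigma\sqrt{2a}-6\sqrt n-6a$ with conditional probability at least $3/(4N)$. Hence
$$
\max_{i\ge2}X(i)\ge\sigma\sqrt{2a}-6\sqrt n-6a \tag{2.15}
$$
with conditional probability at least $1-\exp\{-3(N-1)/(4N)\}\ge1-e^{-3/8}$.

Thus (2.14) and (2.15) hold together with probability at least $\frac34(1-e^{-3/8})e^{-b}\ge\frac15e^{-b}$. Our choice of $\pi$ gives
$$
\pi\sqrt{2nb}+\sigma\sqrt{2a}=\sqrt{\frac n2}\Big(\sqrt b+\frac b{\sqrt{a+b}}+\frac a{\sqrt{a+b}}\Big)=Q_N(n,b).
$$
Since $\pi\le1$, the lemma follows. $\square$

### 2.5. Proof of Theorem 2

We first prove (1.5). Take any strategy with overall regret at most $B$, and define $\varphi$ as in Section 2.4. Apply Lemma 6 with $b'=[b-3]_+$ in place of $b$, and put
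$$
y=Q_N(n,b')-18\sqrt n-6b'-6\log N .
$$

Suppose that $b\ge3$, so that $e^{-b}=B\sqrt n/T$. If $\varphi<y-\sqrt n$, then
$$
\mathbf E[\Delta-\varphi]_+\ge\frac{e^3}5\sqrt n\,e^{-b}\ge\frac{4Bn}T .
$$
As $\lfloor T/n\rfloor\ge T/(2n)$, this contradicts Lemma 4. Therefore $\varphi\ge y-\sqrt n$.

Now suppose that $b<3$. Then $b'=0$ and $\mathbf P(\Delta\ge y)\ge1/5$. Changing one vector $\ell_t$ changes $\Delta$ by at most 2. The bounded differences form of the Efron–Stein inequality gives $\operatorname{Var}\Delta\le n$. By Chebyshev's inequality, $\mathbf E\Delta\ge y-\sqrt{5n}$. Lemma 4 then gives $\varphi\ge y-\sqrt{5n}$.

In both cases, (2.1) gives $Q_N(n,b')\ge Q_N(n,b)-\sqrt{6n}$, and (1.5) follows.

To prove (1.6), use Lemma 3 as in Section 2.3, but with
$$
H=\max\{n,(8T/B)^2\}.
$$
On intervals of length $n$, we have $\rho/2\le b+\log8$ and $4n/\sqrt H\le4\sqrt n$. By (2.11) and (2.1), the regret on these intervals is at most the right-hand side of (1.6).

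It remains to check the constraint on the overall regret. On $[1,T]$, we have $\rho=0$, and (2.11) gives
$$
R([1,T])\le\sqrt{(T/2)\log N}+C(\sqrt T+\log N)+B/2 .
$$
If $\log N\le T$, this is at most $B$ when $C_0$ is large enough. If $\log N>T$, then $R([1,T])\le T\le B$ provided $C_0\ge1$. $\square$

### 2.6. Proof of Theorem 3

(i) On $\mathcal K$, the values of $\langle\nabla_t,\cdot\rangle$ fill an interval of length at most $DG_t$. Let $\nu_t$ be its midpoint, and put
$$
g_t(z)=\frac{\nu_t-\langle\nabla_t,z\rangle}{DG},\qquad r_t=\frac{G_t}G .
$$
Then $|g_t|\le r_t/2$ on $\mathcal K$, and $n(I)=W(I)/G^2$.

At scale $j$, we use a single adviser, namely projected gradient descent [Zinkevich (2003)] with a constant step:
$$
y_1^j=z_*,\qquad y_{t+1}^j=\Pi_{\mathcal K}(y_t^j-\gamma_j\nabla_t),\qquad\gamma_j=\frac D{2^jG}.
$$
Here $\Pi_{\mathcal K}$ is the Euclidean projection. For every $u\in\mathcal K$,
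$$
2\gamma_j\langle\nabla_t,y_t^j-u\rangle\le\|y_t^j-u\|^2-\|y_{t+1}^j-u\|^2+\gamma_j^2G_t^2 .
$$
Let $n=n(I)$ and $4^j\le n<4^{j+1}$. Summing over $I$, we get
$$
\sum_{\tau\in I}\langle\nabla_\tau,y_\tau^j-u\rangle\le\frac{D^2}{2\gamma_j}+\frac{\gamma_jG^2n}2\le\frac32DG\sqrt n .
$$
Lemma 3 with $M=1$ and $H=\infty$, together with $Q_1(n,\rho/2)=\sqrt{n\rho}$, gives
$$
\sum_{\tau\in I}\langle\nabla_\tau,z_\tau-y_\tau^j\rangle\le DG\big[\sqrt{n\rho}+C(\sqrt n+\rho)\big].
$$
By convexity, $f_\tau(z_\tau)-f_\tau(u)\le\langle\nabla_\tau,z_\tau-u\rangle$. Adding the last two displays proves (1.7).

(ii) Choose $u_1,u_2\in\mathcal K$ with $\|u_1-u_2\|=D$, and put
$$
p(z)=\frac{\langle u_1-u_2,\,z-u_2\rangle}{D^2}.
$$
Then $p(u_1)=1$ and $p(u_2)=0$. Since $D$ is the diameter, $p(z)\le1$ and $1-p(z)=\langle u_1-u_2,u_1-z\rangle/D^2\le1$ on $\mathcal K$. So $p$ maps $\mathcal K$ onto $[0,1]$.

Given losses $\ell_t\in[0,1]^2$, define
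$$
f_t(z)=DG\big[p(z)\,\ell_t(1)+(1-p(z))\,\ell_t(2)\big].
$$
These functions are affine and $G$-Lipschitz. The given strategy induces the two-expert strategy $(p(z_t),1-p(z_t))$. Its regret on every interval is the original regret divided by $DG$.

Apply the lower bound of Section 2.5 with $N=2$ and $B=\kappa\sqrt T$. Then $b=\rho/2$ and $Q_2(n,b)\ge\sqrt{n\rho}$. The value $\varphi$ is a maximum over finitely many sequences and intervals, so it is attained. This proves (1.8). $\square$
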